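\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Convex bodies and the Robin indicatrix]{\bf Recovering a Convex Body from its Robin Indicatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The behavior at infinity of the Siciak-Zaharjuta extremal function of a convex body $K\subset\RR^n$ is recorded by a balanced set in $\CC^n$, the Robin indicatrix. We study how much of $K$ this set remembers. In every dimension it determines each polytope in general position, and a generic convex body, up to translation and reflection, although arbitrarily many smooth bodies can share one indicatrix. In the plane it always determines the area, which we express as a weighted Dirichlet integral. It follows that if every ellipse which can be translated into $K$ can be translated into $L$, then the area of $K$ is at most that of $L$. The corresponding statement for volumes is false when $n\geq 60$. We also show that parallelograms have the largest transfinite diameter among symmetric planar convex bodies of given area.
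\end{abstract}

\maketitle

\section{\bf Introduction.}

Let $K\subset\RR^n\subset\CC^n$, $n\ge 2$, be a convex body, and let $|K|$ denote its volume. The Siciak-Zaharjuta extremal function of $K$ is
$$V_K(z):=\sup\{v(z): v \hbox{ psh on } \CC^n,\ v\le \log^+|z|+O(1),\ v\le 0 \hbox{ on } K\}.$$
It is continuous and solves $(dd^cV_K)^n=0$ outside $K$. Its behavior at infinity is described by the Robin function and the Robin indicatrix,
$$\rho_K(c):=\lim_{|t|\to\infty}\bigl[V_K(tc)-\log|t|\bigr],\qquad K_\rho:=\{c\in\CC^n:\rho_K(c)\le 0\}.$$
(In \cite{blm2} the name is given to the complement of $K_\rho$.) For symmetric bodies $V_K$ was found by Lundin \cite{lun} and Baran \cite{bar}. For general bodies Burns, Levenberg and Ma'u \cite{blm1}, \cite{blm2}, building on Lempert's theory, showed that $V_K$ is computed by complexified ellipses. In particular, $K_\rho$ is the list of all ellipses, possibly degenerate, which can be translated into $K$.

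The indicatrix is unchanged when $K$ is translated or replaced by $-K$. The paper \cite{blm2} closes with the problem of finding invariants which, together with $K_\rho$, determine $K$. Section 11 of its 2006 version asserts that $K_\rho$ depends only on the symmetrization $K_{sym}=\frac12(K-K)$. That assertion is incorrect, and we use nothing from that section: an equilateral triangle of height $1$ has inradius $1/3$, while its symmetrization has inradius $1/2$. In this paper we show that for most bodies no further invariant is needed, and that in the plane the indicatrix controls the area exactly.

In section 2 we write $\rho_K$ as the value of a linear program. In section 3 we prove that a polytope whose facet normals are in general position is determined by its indicatrix among all convex bodies, up to translation and reflection. The same then holds for a dense $G_\delta$ set of convex bodies. Section 4 shows that some restriction is necessary, even for smooth bodies of positive curvature. In section 5 we study the centers of the extremal ellipses and prove that, for every convex body in $\RR^2$,
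$$|K|=8\int_{\Im\tau>0}\bigl|\nabla e^{-\rho_K(1,\tau)}\bigr|^2\,y\,dx\,dy,\qquad \tau=x+iy.$$
We deduce in section 6 that $K_\rho\subset L_\rho$ implies $|K|\le|L|$ in the plane. In section 7 we show that this implication fails in $\RR^n$ for $n\ge60$. Finally, in section 8 we use the area formula to prove the sharp inequality $16\,\delta(K)^2\le|K|$ for the transfinite diameter of a symmetric planar body.

These results have relatives in geometric tomography. Goodey, Schneider and Weil \cite{gsw} showed that most convex bodies are determined by their widths and brightnesses, and our category argument follows theirs. Averkov and Bianchi \cite{ab} proved that the covariogram determines every planar convex body. Containment and volume have been tested against circumscribed simplices by Lutwak \cite{lut2}, and against shadows by Klain \cite{kl}. The perturbation in section 7 is modeled on Lutwak's treatment \cite{lut1} of the Busemann-Petty problem.

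Several questions remain. We do not describe all pairs of bodies with the same indicatrix. We do not know whether the comparison of volumes holds for $3\le n\le 59$, or whether $K_\rho$ determines $|K|$ when $n\geq3$. We expect triangles to maximize the transfinite diameter among all planar convex bodies of given area, but our proof covers only the symmetric problem.

\section{\bf The Robin function as a linear program.}

We write $u\cdot c=\sum u_jc_j$, and $h_K(u)=\max_{p\in K}u\cdot p$ for the support function. For $c\in\CC^n$ let
$$E_c:=\{ce^{it}+\bar ce^{-it}:t\in\RR\}\subset\RR^n.$$
This is an ellipse or a segment, with support function $2|u\cdot c|$. Put $N_K:=e^{\rho_K}$. The only fact about $V_K$ which we need is the following (\cite{blm2}, Theorem 5.2 and the paragraph after it): for $c\ne0$,
\begin{equation}\label{eqn:robin}
1/N_K(c)=\max\{s>0: a+sE_c\subset K \hbox{ for some } a\in\RR^n\}.
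\end{equation}
If $N_K(c)=1$ and $a+E_c\subset K$, we call $a+E_c$ an {\it extremal ellipse}. Its {\it contact normals} are the unit vectors $u$ with
\begin{equation}\label{eqn:contact}
u\cdot a+2|u\cdot c|=h_K(u).
\end{equation}

By (\ref{eqn:robin}), $N_K$ depends continuously on $K$ in the Hausdorff metric. For real $c$ we have $N_K(c)\le1$ exactly when $4c\in K-K$. Hence
\begin{equation}\label{eqn:diff}
K_\rho=L_\rho\quad\hbox{implies}\quad K-K=L-L.
\end{equation}

Let ${\mathcal B}_K$ be the set of positive measures $\nu$ on $S^{n-1}$ with $\int u\,d\nu=0$ and $\int h_K\,d\nu=1$. It is unchanged by translations of $K$, and it is weakly compact. A {\it circuit} is a minimal set of nonzero vectors satisfying a linear relation with positive coefficients. A circuit has at most $n+1$ elements, and it satisfies only one linear relation up to a factor.

\begin{lemma}\label{l:lp}
For every $c\in\CC^n$,
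\begin{equation}\label{eqn:lp}
N_K(c)=\max_{\nu\in{\mathcal B}_K}\int 2|u\cdot c|\,d\nu(u).
\end{equation}
The maximum is attained by a measure whose support is a circuit, and by a circuit of facet normals if $K$ is a polytope. If $N_K(c)=1$, every maximizing measure is carried by the contact normals of every extremal ellipse $a+E_c$.
\end{lemma}

\begin{proof}
We may assume that $N_K(c)=1$ and $a+E_c\subset K$. Integrating $u\cdot a+2|u\cdot c|\le h_K(u)$ shows that the integral in (\ref{eqn:lp}) is at most $1$. Equality holds exactly when $\nu$ is carried by the set $Z$ of contact normals. If $0$ were not in the convex hull of $Z$, there would be a vector $b$ with $u\cdot b<0$ on $Z$. Then $a+tb+E_c$ would lie in the interior of $K$ for small $t>0$, contrary to (\ref{eqn:robin}). So $Z$ contains a circuit. For a polytope the same argument applies to the facet normals in $Z$.
\end{proof}

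In particular $N_K$ is a norm on $\CC^n$. For polytopes the lemma is the counterpart at infinity of Ma'u's description \cite{mau} of $V_K$ by circumscribed simplices and strips.

\section{\bf Polytopes and generic bodies.}

We say that $K$ is {\it determined} if every convex body $L$ with $L_\rho=K_\rho$ is a translate of $K$ or of $-K$. A polytope in $\RR^n$ is in {\it general position} if any $n$ of its facet normals are linearly independent. In the plane this means that no two sides are parallel.

Let $P$ be such a polytope, and let $\Sigma=\{N_P=1\}$. Every circuit of facet normals has $n+1$ elements and spans $\RR^n$. By Lemma \ref{l:lp} and (\ref{eqn:contact}), each $c\in\Sigma$ therefore has exactly one extremal ellipse $a_P(c)+E_c$. The center function $a_P$ has a closed graph, so it is continuous. At each point it agrees with one of finitely many Lipschitz functions, obtained by solving (\ref{eqn:contact}), so it is Lipschitz.

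\begin{theorem}\label{th:polytope}
Every polytope in general position is determined.
\end{theorem}

\begin{proof}
Suppose that $N_L=N_P$. By (\ref{eqn:diff}), $L$ is a Minkowski summand of a polytope, and hence a polytope. By Lemma \ref{l:lp}, $N_P$ is the maximum of finitely many functions
$$f_S(c)=\sum_{v\in S}2|v\cdot c|.$$
Here $S$ is a circuit of outer facet normals of $P$, scaled so that $\sum_S v=0$ and $\sum_S h_P(v)=1$. In the same way $N_L$ is the maximum of finitely many functions $f_{S'}$. Let $W_{S,S'}$ be the closure of the interior of the cone $\{N_P=f_S=f_{S'}\}$. Since these closed cones are finite in number and cover $\CC^n$, the sets $W_{S,S'}$ also cover $\CC^n$.

We first claim that $S'=\pm S$ whenever $W_{S,S'}\ne\emptyset$. The functions $f_S$ and $f_{S'}$ are real-analytic off finitely many complex hyperplanes, and they agree on an open set. So they agree everywhere. The $n+1\geq3$ vectors of $S$ are pairwise nonparallel. Compare the singularities of $f_S$ and $f_{S'}$ at a generic point of each hyperplane. We find that every $v\in S$ is parallel to some elements of $S'$, whose lengths add up to $|v|$, and that $S'$ has no other elements. A circuit with more than two elements contains no parallel pair. Thus $S'=\{\epsilon_vv:v\in S\}$ with $\epsilon_v=\pm1$. Since $\sum\epsilon_vv=0$, all the signs have a common value $\epsilon$. This proves the claim.

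For $c\in W_{S,S'}\cap\Sigma$, the center $a_L$ of an extremal ellipse of $L$ satisfies
$$\epsilon v\cdot a_L+2|v\cdot c|=h_L(\epsilon v),\qquad v\cdot a_P(c)+2|v\cdot c|=h_P(v),\qquad v\in S.$$
So $a_L=a_L(c)$ is unique, and $\epsilon a_L-a_P$ is constant on $W_{S,S'}\cap\Sigma$. Thus $a_L$ is continuous, and $\Sigma$ is covered by finitely many of the closed sets
$$\Sigma_{\epsilon,b}=\{c\in\Sigma:\epsilon a_L(c)=a_P(c)+b\},\qquad \epsilon=\pm1,\ b\in\RR^n.$$

Next we show that one of these sets is all of $\Sigma$. Two of them with the same sign are disjoint. Two with opposite signs can meet only inside one level set of $a_P$. By (\ref{eqn:contact}), a level set of $a_P$ lies in a finite union of sets
$$Y=\{c\in\CC^n:|v\cdot c|=r_v \hbox{ for all } v\in S\}.$$
Each $Y$ is real algebraic of dimension at most $n-1$. Indeed, any $n$ of the forms $v\cdot c$ are coordinates on $\CC^n$, which settles the case where some $r_v$ vanishes. If all $r_v$ are positive, then $n$ of the equations define an $n$-torus. The remaining form is minus the sum of the coordinates, and its modulus is not constant on that torus.

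Now $\Sigma$ is semialgebraically homeomorphic to $S^{2n-1}$, and $n-1\le 2n-3$. Removing finitely many sets $Y$ therefore leaves a connected dense subset of $\Sigma$. On it our finitely many closed sets are disjoint. So one of them contains this subset, and equals $\Sigma$.

After a translation, and possibly a reflection, we have $a_L=a_P$. Then every extremal ellipse of $P$ lies in $L$. Let $p$ be a vertex of $P$, let $u$ be an outer normal at $p$, and let $q\in P$ minimize $u\cdot q$. The segment $[q,p]$ is extremal, so $p\in L$. Hence $h_P\le h_L$. By (\ref{eqn:diff}), $h_P(u)+h_P(-u)=h_L(u)+h_L(-u)$ for all $u$, and so $P=L$.
\end{proof}

\begin{corollary}\label{cor:generic}
The determined bodies form a dense $G_\delta$ subset of the space of convex bodies in $\RR^n$.
\end{corollary}

\begin{proof}
Polytopes in general position are dense. Let ${\mathcal F}_k$ be the set of $K$ for which some $L$ with $N_L=N_K$ has Hausdorff distance at least $1/k$ from all translates of $K$ and $-K$. It suffices to show that ${\mathcal F}_k$ is closed. Let $K_j\in{\mathcal F}_k$ converge to a convex body $K$, and translate the corresponding $L_j$ so that $0\in L_j$. Then $L_j\subset K_j-K_j$, so a subsequence converges to a compact convex set $L$. Since $L-L=K-K$, it has interior points. By continuity $N_L=N_K$, and the bound on the distance persists.
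\end{proof}

\section{\bf Smooth bodies with the same indicatrix.}

In the last proof the sign $\epsilon$ could not change from one region to another. Near a symmetric body it can.

\begin{theorem}\label{th:flip}
For all $n\ge2$ and $k\ge1$ there are $2^{k-1}$ convex bodies in $\RR^n$, with $C^\infty$ boundaries of positive curvature and a common Robin indicatrix, no two of which differ by a translation or a point reflection.
\end{theorem}

\begin{proof}
For small $\epsilon>0$ the formula $h_0(u)^2=1+\epsilon\Re(u_1+iu_2)^4$, $|u|=1$, defines the support function of a smooth symmetric body $K_0$ of positive curvature. Its extremal ellipses are centered at $0$. For if $a+E_c\subset K_0$, then $-a+E_c\subset K_0$, and if $a\neq0$ strict convexity puts $E_c$ in the interior.

Let $u(\theta)=(\cos\theta,\sin\theta,0,\dots,0)$, and fix $0<\theta_1<\dots<\theta_k<\pi/4$. We claim that no ellipse $E_c\subset K_0$ has both $u(\theta_i)$ and $u(\theta_j)$, $i<j$, as contact normals. Otherwise
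$$q(\theta)=1+\epsilon\cos4\theta-4|u(\theta)\cdot c|^2\ge0$$
has double zeros at $\theta_i$ and $\theta_j$. The function $s(\theta)=\sin(\theta-\theta_i)\sin(\theta_j-\theta)$ satisfies $s'''+4s'=0$, so integration by parts gives
$$\int_{\theta_i}^{\theta_j}(q'''+4q')\,s\,d\theta=0.$$
But $q'''+4q'=48\epsilon\sin4\theta$ and $s$ are both positive on $(\theta_i,\theta_j)$. This proves the claim.

By compactness there is $\eta>0$ with the following property. Let $U_j\subset S^{n-1}$ be the $\eta$-neighborhood of $\{\pm u(\theta_j)\}$. These sets have disjoint closures, and if $|h_K-h_0|<\eta$, then no extremal ellipse of $K$ has contact normals in two of them. Choose odd smooth functions $f_j\not\equiv0$ supported in $U_j$ and small in $C^2$. For $\sigma\in\{\pm1\}^k$ let $K_\sigma$ be the body with support function $h_\sigma=h_0+\sum\sigma_jf_j$.

Let $\nu$ attain the maximum in (\ref{eqn:lp}) for $K_\sigma$ and some $c\neq0$. Its support avoids all the $U_i$ except possibly one, $U_j$. Given $\sigma'$, let $\nu'=\nu$ if $\sigma'_j=\sigma_j$, and otherwise let $\nu'$ be the image of $\nu$ under $u\mapsto-u$. Then $\int h_{\sigma'}\,d\nu'=\int h_\sigma\,d\nu=1$, so $N_{K_{\sigma'}}(c)\ge N_{K_\sigma}(c)$. By symmetry all the $K_\sigma$ have the same indicatrix. If $\sigma\ne\sigma'$, then $h_\sigma-h_{\sigma'}$ is nonzero and vanishes on an open set, so it is not linear and the two bodies are not translates. Since $-K_\sigma=K_{-\sigma}$, the bodies with $\sigma_1=1$ are as required.
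\end{proof}

\section{\bf The center function and the area.}

In this section $n=2$. Let $\HH=\{\tau=x+iy:y>0\}$, and put
$$r_K(\tau):=1/N_K(1,\tau)=e^{-\rho_K(1,\tau)}.$$
This is the scale factor of the extremal curve through the point $[0:1:\tau]$ at infinity, denoted $\rho(c,K)$ in \cite{blm2}. Since $N_K$ is a norm, $r_K$ is Lipschitz, and
\begin{equation}\label{eqn:decay}
r_K\le C(1+|\tau|)^{-1},\qquad|\nabla r_K|\le C(1+|\tau|)^{-2},
\end{equation}
with $C$ locally uniform in $K$.

\begin{theorem}\label{th:area}
For every convex body $K\subset\RR^2$,
\begin{equation}\label{eqn:area}
|K|=8\int_\HH|\nabla r_K|^2\,y\,dx\,dy.
\end{equation}
\end{theorem}

The reason is that the Jacobian of the center function depends only on $r_K$ and its gradient. Let $K$ be a polygon without parallel sides. Write $r=r_K$ and $c(\tau)=r(\tau)(1,\tau)$, and let $a(\tau)=(a_1,a_2)$ be the center of the extremal ellipse.

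\begin{lemma}\label{l:jac}
Almost everywhere in $\HH$,
$$da_1\wedge da_2=4\bigl(rr_y+y|\nabla r|^2\bigr)\,dx\wedge dy.$$
\end{lemma}

\begin{proof}
Off a semialgebraic set of dimension at most one, $r$ and $a$ are smooth and a single circuit $\{u_1,u_2,u_3\}$ of contact normals serves for all nearby $\tau$. Fix such a point. Since $c,\bar c$ is a basis of $\CC^2$, we can define complex $1$-forms by
$$dc=\alpha\,c+\beta\,\bar c,\qquad da=A\,c+\bar A\,\bar c.$$
From $c-\bar c=(0,2iyr)$ we obtain
\begin{equation}\label{eqn:forms}
\beta=-\frac{d\tau}{2iy},\qquad \alpha=\frac{dr}r-\beta,\qquad\Re\alpha=\frac{dr}r+\frac{dy}{2y}.
\end{equation}

Rescale the $u_j$ by positive constants so that, at the chosen point, $2u_j\cdot c=\bar z_j$ with $|z_j|=1$. The three points $z_j$ are distinct, and there are weights $w_j>0$ with $\sum w_j=1$ and $\sum w_jz_j=0$. Put
$$m_k=\sum w_jz_j^k,\qquad g=1-|m_2|^2.$$
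The $z_j^2$ are not all equal, so $g>0$. Differentiating (\ref{eqn:contact}) gives
\begin{equation}\label{eqn:three}
\bar Az_j+A\bar z_j+2\Re\alpha+\beta z_j^2+\bar\beta\bar z_j^2=0,\qquad j=1,2,3.
\end{equation}
Multiply (\ref{eqn:three}) in turn by $w_j$, $w_jz_j$ and $w_jz_j^2$, and sum over $j$:
\begin{align}
2\Re\alpha+m_2\beta+\bar m_2\bar\beta&=0,\label{eqn:m0}\\
A+m_2\bar A+m_3\beta&=0,\label{eqn:m1}\\
m_3\bar A+2m_2\Re\alpha+m_4\beta+\bar\beta&=0.\label{eqn:m2}
\end{align}
Equation (\ref{eqn:m1}) and its conjugate give
$$gA=-m_3\beta+m_2\bar m_3\bar\beta.$$
Insert this and (\ref{eqn:m0}) in (\ref{eqn:m2}). The coefficient of $\bar\beta$ is $g-|m_3|^2/g$, so $|m_3|=g$. Therefore $A\wedge\bar A=g\,\beta\wedge\bar\beta$, and
$$da_1\wedge da_2=(c_1\bar c_2-\bar c_1c_2)\,A\wedge\bar A=-\frac{r^2g}{y}\,dx\wedge dy.$$
Finally, compare the lengths of the two covectors $\Re\alpha$ and $-\Re(m_2\beta)$, which are equal by (\ref{eqn:m0}). By (\ref{eqn:forms}) we get $|m_2|=|2y\nabla r/r+(0,1)|$. Hence $r^2g=-4y\,(rr_y+y|\nabla r|^2)$.
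\end{proof}

We turn to the proof of Theorem \ref{th:area}.

\begin{proof}
First let $K$ be a polygon without parallel sides, with $0$ in its interior. For $\tau=x\in\RR$ the extremal ellipse is the segment with endpoints $p_\pm=a\pm2c$. Since $4c\in\partial(K-K)$, there is a vector $u$ with $u\cdot c>0$ such that $\pm u$ is an outer normal of $K$ at $p_\pm$. In particular $p_\pm\in\partial K$, and $p_\pm$ is never a negative multiple of $\pm c$.

As $x$ increases from $-\infty$ to $\infty$, the vector $c$ makes half a turn counterclockwise, and $a$ returns to its initial value. So the path $p_+$ followed by the path $p_-$ is a closed rectifiable path in $\partial K$ which winds once around $0$. Writing $p\times q=p_1q_2-p_2q_1$, we obtain
$$|K|=\frac12\int_\RR(p_+\times dp_++p_-\times dp_-)=\int_\RR a\times da+4\int_\RR r^2\,dx.$$
The function $a$ is Lipschitz for the spherical metric on $\overline\HH\cup\{\infty\}$. By Stokes' theorem and Lemma \ref{l:jac},
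$$\int_\RR a\times da=2\int_\HH da_1\wedge da_2=-4\int_\RR r^2\,dx+8\int_\HH|\nabla r|^2\,y\,dx\,dy.$$
This proves (\ref{eqn:area}) for such polygons.

Any $K$ is a limit of polygons $K_j$ without parallel sides. The convex functions $N_{K_j}(1,\tau)$ converge locally uniformly to $N_K(1,\tau)$, so their gradients converge almost everywhere. By (\ref{eqn:decay}) and dominated convergence, (\ref{eqn:area}) passes to the limit.
\end{proof}

\noindent{\bf Example.} For $K=[-1,1]^2$ we have $r_K=\frac12\min(1,1/|\tau|)$, and the right side of (\ref{eqn:area}) is $2\int_0^\pi\sin\theta\,d\theta\int_1^\infty t^{-2}\,dt=4$. For the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ we have $r_K=1/(2+2s)$, where $s=|\tau|+|\tau+1|$. In elliptic coordinates the right side is $2\int_1^\infty(s^2-1)(1+s)^{-4}\,ds=1/2$.

\section{\bf Comparison of volumes, case I: the plane.}

\begin{theorem}\label{th:mono}
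Let $K,L\subset\RR^2$ be convex bodies with $K_\rho\subset L_\rho$; that is, suppose that every ellipse which can be translated into $K$ can be translated into $L$. Then
$$|L|-|K|\ \ge\ 8\int_\HH|\nabla(r_L-r_K)|^2\,y\,dx\,dy.$$
In particular $|K|\le|L|$, with equality if and only if $K_\rho=L_\rho$.
\end{theorem}

\begin{proof}
Rotate $\HH$ about the real axis, and define a function on $\RR^3$ by
$$R_K(X)=r_K\Bigl(X_1+i\sqrt{X_2^2+X_3^2}\Bigr).$$
Then (\ref{eqn:area}) reads $|K|=\frac4\pi\int_{\RR^3}|\nabla R_K|^2$.

We claim that $R_K$ is superharmonic. For $u\in\RR^2\setminus\{0\}$, the function $1/|u_1+u_2\tau|$ becomes on $\RR^3$ either a constant or the Newtonian potential of a point mass on the axis. By Lemma \ref{l:lp}, $R_K$ is an infimum of functions $(\sum_j1/\phi_j)^{-1}$, where each $\phi_j$ is of this kind. The function $(\sum_j1/t_j)^{-1}$ is concave and increasing on the positive orthant. By Jensen's inequality, each $(\sum_j1/\phi_j)^{-1}$ therefore has the super-mean-value property. So does the continuous infimum $R_K$.

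By hypothesis $w=R_L-R_K\ge0$. By (\ref{eqn:decay}), $w$ is a limit in Dirichlet norm of nonnegative Lipschitz functions with compact support. Hence $\int\nabla w\cdot\nabla R_K\ge0$, and
$$\int|\nabla R_L|^2-\int|\nabla R_K|^2=\int|\nabla w|^2+2\int\nabla w\cdot\nabla R_K\ge\int|\nabla w|^2.$$
This is the stated inequality. If $|K|=|L|$, then $w$ is constant, and $w=0$ since it vanishes at infinity. The converse follows from (\ref{eqn:area}).
\end{proof}

By the Brunn-Minkowski theorem, $|K|<|K_{sym}|$ unless $K$ has a center of symmetry. This gives the following.

\begin{corollary}
A planar convex body has the same Robin indicatrix as its symmetrization if and only if it has a center of symmetry.
\end{corollary}

\noindent{\bf Remark.} Segments alone would not suffice in Theorem \ref{th:mono}, since $K$ and $K_{sym}$ contain translates of the same segments. Nor does the hypothesis force $L$ to contain a translate of $K$ or $-K$: the bodies of Theorem \ref{th:flip} all have the same widths, so none contains a translate of another.

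\section{\bf Comparison of volumes, case II: high dimensions.}

\begin{theorem}\label{th:high}
If $n\ge60$, there are convex bodies $K,L\subset\RR^n$ with $K_\rho\subset L_\rho$ and $|K|>|L|$.
\end{theorem}

\begin{proof}
Suppose that there is no such pair in $\RR^n$. We will construct a random ellipse in a simplex whose point of contact with each facet is uniformly distributed, and then show that this forces $n<60$.

Let $K$ be smooth with positive curvature, and let $S_K$ be its surface area measure on $S^{n-1}$. Let ${\mathcal M}_K$ be the compact set of triples $(a,c,\nu)$ such that $a+E_c$ is extremal and $\nu$ attains the maximum in (\ref{eqn:lp}). We claim that
\begin{equation}\label{eqn:mixture}
S_K=\int_{{\mathcal M}_K}\nu\ d\Pi_K(a,c,\nu)
\end{equation}
for some positive measure $\Pi_K$. Its mass is then $\int h_K\,dS_K=n|K|$.

The measures of the form (\ref{eqn:mixture}) make up a weakly closed convex cone. If $S_K$ is not in it, the Hahn-Banach theorem gives a continuous $f$ with $\int f\,dS_K<0$ and $\int f\,d\nu\ge0$ on ${\mathcal M}_K$. After adding a small constant and approximating, we may assume that $f$ is smooth and that the second inequality is strict. For small $t>0$, $h_K+tf$ is the support function of a body $L$, and $|L|=|K|+t\int f\,dS_K+o(t)<|K|$. On the other hand, for small $t$,
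$$\int2|u\cdot c|\,d\nu\le1+t\int f\,d\nu=\int h_L\,d\nu\qquad\hbox{whenever } N_K(c)=1,\ \nu\in{\mathcal B}_K.$$
Indeed, the left side is at most $1$, and it is bounded away from $1$ on the compact set of pairs $(c,\nu)$ with $\int f\,d\nu\le0$. By Lemma \ref{l:lp}, $N_L\le N_K$, contrary to our assumption. This proves (\ref{eqn:mixture}).

Lift each $\nu$ to a measure $\tilde\nu$ on $\RR^n\times S^{n-1}$ by $u\mapsto(p,u)$, where $p$ is the point of $\partial K$ with normal $u$. Now let $K$ tend to a simplex $\Delta$ with facets $F_0,\dots,F_n$, and take a weak limit $\Pi$ of the measures $\Pi_K$. It is carried by triples $(a,c,\tilde\nu)$ with the following properties: $a+E_c\subset\Delta$; the support of $\tilde\nu$ consists of pairs $(p,u)$ with $p\in a+E_c$ and $u\cdot p=h_\Delta(u)$; and the $u$-marginal of $\tilde\nu$ lies in ${\mathcal B}_\Delta$. Surface measure on the boundary depends weakly continuously on the body (\cite{sch}, section 4.2). So the $p$-marginal of $\int\tilde\nu\,d\Pi$ is surface measure on $\partial\Delta$.

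It follows that $\Pi$-almost every $\tilde\nu$ is carried by the relative interiors of the facets. The facet normals satisfy only one linear relation, so the mass of $\tilde\nu$ over $F_i$ is a positive constant independent of the triple. Thus almost every ellipse meets the relative interior of every facet. Let $\ell_0,\dots,\ell_n$ be the barycentric coordinates. Along the ellipse $p(t)$, each $\ell_j$ is a nonnegative trigonometric polynomial of degree one which has a zero and does not vanish identically. Hence
$$\ell_j(p(t))=b_j\bigl(1-\cos(t-t_j)\bigr),\qquad b_j>0,\quad\sum b_j=1.$$
The ellipse meets $F_i$ only at $p(t_i)$. When $\Pi$ is normalized to mass one, $p(t_i)$ is therefore uniformly distributed on $F_i$.

For $j\ne i$ the mean of $\log\ell_j$ over $F_i$ is $-H_{n-1}$, where $H_k=1+\frac12+\dots+\frac1k$. Put $z_j=e^{it_j}$ and $m=n+1$. We have $\prod b_j\le m^{-m}$. Hadamard's inequality for the Vandermonde determinant gives $\prod_{i\ne j}|z_i-z_j|\le m^m$. Hence
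$$\sum_{i\ne j}\log\ell_j(p(t_i))=n\sum_j\log b_j+\sum_{i\neq j}\log\frac{|z_i-z_j|^2}2\le-nm\log(2m)+2m\log m.$$
Taking means, we get $H_{n-1}\ge\log(2m)-\frac2n\log m$. Now $H_{n-1}<\log n+\gamma-\frac1{2n}$, where $\gamma$ is Euler's constant, and $\log(m/n)>1/m$. Therefore
$$n(\log2-\gamma)+\frac12+\frac n{n+1}<2\log(n+1).$$
Here $\log2-\gamma>0.115$. At $n=60$ the left side exceeds $8.3$ and the right side is less than $8.23$. For $n\geq60$ the left side increases faster than the right. So $n<60$.
\end{proof}

\section{\bf The transfinite diameter of a symmetric body.}

Let $\delta(K)$ be the Fekete-Leja transfinite diameter of $K\subset\RR^2\subset\CC^2$. It is monotone in $K$, and $\delta(AK)^2=|\det A|\,\delta(K)^2$ for linear maps $A$. Put $\psi(\tau)=\rho_K(1,\tau)$. Rumely's formula \cite{rum} states that
\begin{equation}\label{eqn:rumely}
-2\log\delta(K)=\rho_K(0,1)+\frac1{2\pi}\int_\CC\psi\,\Delta\psi.
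\end{equation}

\begin{theorem}\label{th:delta}
If $K=-K$ is a convex body in $\RR^2$, then $16\,\delta(K)^2\le|K|$. Equality holds for parallelograms.
\end{theorem}

\begin{proof}
By (\ref{eqn:rumely}), $\delta([-1,1]^2)=1/2$, which gives the last statement. By approximation we may assume that $K=\{p:|v_j\cdot p|\le1,\ j=1,\dots,k\}$ is a polygon, with the $v_j$ pairwise nonparallel. After a rotation no vertex lies on the second coordinate axis. Then
$$\psi(\tau)=\max_j\log\bigl(2|v_j\cdot(1,\tau)|\bigr),$$
and near infinity $\psi$ is harmonic and equals $\log|\tau|+\rho_K(0,1)+O(1/|\tau|)$. Each function in the maximum satisfies
\begin{equation}\label{eqn:eik}
\psi_y=y|\nabla\psi|^2,
\end{equation}
so $\psi$ does too, almost everywhere. In particular $\psi_y=O(y)$. Thus $\Delta\psi$ puts no mass on $\RR$, and $\mu=\frac1\pi\Delta\psi|_\HH$ is a probability measure.

The extremal ellipse of shape $\tau$ has area $e^\lambda$, where $\lambda=\log(4\pi y)-2\psi$. Apply Green's formula on large half-disks, using (\ref{eqn:eik}) and Theorem \ref{th:area}. There are no boundary terms on $\RR$, and we get
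\begin{equation}\label{eqn:am}
\int e^\lambda\,d\mu=4\int_\HH e^{-2\psi}\bigl(2y|\nabla\psi|^2-\psi_y\bigr)\,dx\,dy=\frac{|K|}2.
\end{equation}
In the same way, since $\nabla(\log y-\psi)\cdot\nabla\psi=0$,
$$\int(\log y-\psi)\,d\mu=\frac1\pi\int_0^\pi\log\sin\theta\,d\theta-\rho_K(0,1)=-\log2-\rho_K(0,1).$$
With (\ref{eqn:rumely}) and the symmetry $\psi(\bar\tau)=\psi(\tau)$, this gives
\begin{equation}\label{eqn:gm}
\exp\int\lambda\,d\mu=2\pi\,\delta(K)^2.
\end{equation}
So we must show that the arithmetic mean of $e^\lambda$ is at least $4/\pi$ times its geometric mean.

Give $\HH$ the hyperbolic metric $|d\tau|/y$, with area element $dA$ and Laplacian $\Delta_h$. Then $\lambda$ is the minimum of $k$ functions $\lambda_j$ with unit gradient, whose superlevel sets are horodisks. Moreover
$$-\Delta_h\lambda\,dA=dA+2\pi\,d\mu.$$
The measure $\mu$ lies on finitely many arcs of the geodesics $\{\lambda_i=\lambda_j\}$. If the two gradients make an angle $\omega$ at a point of such an arc, then $2\pi\mu$ has density $2\sin(\omega/2)$ with respect to arclength, and $\lambda$ changes along the arc at the rate $\cos(\omega/2)$. The function $T(s)=\mu\{\lambda<s\}$ is therefore continuous and piecewise smooth.

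For $s<\max\lambda$ the set $D=\{\lambda\ge s\}$ is compact and convex, and it is bounded by arcs of horocycles. Let $\omega_1,\omega_2,\dots\in(0,\pi)$ be its exterior angles. Except for finitely many $s$,
\begin{equation}\label{eqn:Tprime}
\pi T'(s)=\sum\tan(\omega_i/2)>0.
\end{equation}
By the divergence theorem, $\hbox{length}(\partial D)-\hbox{area}(D)=2\pi(1-T)$. Horocycles have geodesic curvature $1$, so the Gauss-Bonnet theorem gives $\sum\omega_i=2\pi T$.

The two horodisks at the $i$-th vertex intersect in a lens $D'\supset D$, both of whose exterior angles equal $\omega_i$. Since $\lambda$ has unit gradient, the same two theorems give
$$2\pi-2\omega_i=\hbox{length}(\partial D')-\hbox{area}(D')\ge2\pi\mu(\hbox{int}\,D')\ge2\pi(1-T).$$
Thus $\omega_i\le\pi T$. Since $\tan(\omega/2)/\omega$ is increasing, (\ref{eqn:Tprime}) yields $\pi T'\le2\tan(\pi T/2)$. This says that
$$\kappa:=e^s/\sin(\pi T/2)$$
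is a nondecreasing function of $s$, and hence of $T\in(0,1)$. By Chebyshev's integral inequality and Jensen's inequality,
$$\int e^\lambda\,d\mu=\int_0^1\kappa\sin\frac{\pi T}2\,dT\ge\frac2\pi\int_0^1\kappa\,dT\ge\frac2\pi\exp\int_0^1\log\kappa\,dT=\frac4\pi\exp\int\lambda\,d\mu.$$
By (\ref{eqn:am}) and (\ref{eqn:gm}), $|K|\ge16\,\delta(K)^2$.
\end{proof}

\noindent{\bf Remark.} For a parallelogram every set $D$ is itself a lens. Lenses are likewise the extremal figures in the reverse isoperimetric inequality of Borisenko and Drach \cite{bd} for curves with curvature bounded below.

\end{document}
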